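\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\medskip}

\newcommand{\ex}{\mathrm{ex}_r(N,\mathcal{C}_{<5})}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}

\title{Hypergraphs of girth 5 with growing uniformity and codes over growing alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex$ be the largest number of edges in an $r$-uniform hypergraph with $N$ vertices and girth at least 5. Haymaker, Tait, and Timmons proved that $\ex=N^{3/2-o(1)}$ for $r\in\{4,5,6\}$. We determine all uniformities $r=r(N)$ for which this estimate holds: it holds if and only if $r=N^{o(1)}$. More precisely, there is an absolute constant $C$ such that $\ex\geq N^{3/2}\exp(-C\sqrt{\log r\log N})$ for all $N\geq r\geq2$. The construction uses a totally real number field of degree $O(\log r)$ taken from a class field tower. It also shows that $q$-ary codes of length $n$ and distance 5 can have redundancy $(2+o(1))\log_q n$ if and only if $q=n^{o(1)}$.
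\end{abstract}

\section{Introduction}

A hypergraph is \emph{$r$-uniform} if each of its edges has $r$ vertices. For $k\geq2$, a \emph{Berge $k$-cycle} consists of distinct vertices $v_1,\dots,v_k$ and distinct edges $E_1,\dots,E_k$ with $v_s,v_{s+1}\in E_s$ for all $s$, where $v_{k+1}=v_1$. The \emph{girth} is the length of a shortest Berge cycle. We write $\ex$ for the maximum number of edges in an $N$-vertex $r$-uniform hypergraph of girth at least 5. Counting paths gives the well-known bound
\begin{equation}\label{eq:moore}
\ex\leq\frac{N^{3/2}}{r(r-1)}+\frac Nr,
\end{equation}
and the subject of this paper is when the exponent $3/2$ can be attained. Lower bounds for this problem have been applied to locally recoverable codes, where the uniformity corresponds to the locality of the code \cite{ST,XY}.

For $r=3$, Lazebnik and Verstra\"ete \cite{LV} showed that \eqref{eq:moore} is asymptotically sharp. The bound $N^{3/2-o(1)}$ was stated for every fixed $r$ in \cite{TV}, as a consequence of a method of Ruzsa \cite{Ruzsa} that places a Behrend set \cite{Behrend} on a parabola over a finite field. Haymaker, Tait, and Timmons \cite{HTT} located a gap in that argument. A 4-cycle leads to a three-term equation whose coefficients involve a square root modulo $p$, and Behrend's construction cannot handle such large coefficients. They avoided these square roots for $r\in\{4,5,6\}$ by means of a special set of six integers. For general $r$ they proved $\ex=\Omega_r(N^{10/7})$ using codes of Dumer \cite{Dumer}.

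The closest later work that we know of is in coding theory. Let $A_q(n,5)$ be the largest size of a code of length $n$ and minimum distance at least 5 over an alphabet of size $q$. As a case of a theorem on all fixed distances, Yekhanin \cite{Yekhanin} proved that $A_q(n,5)\geq q^nn^{-2}\exp(-O_q(\sqrt{\log n}))$ for fixed $q$. He treats the square roots by building Behrend's sphere over a real number field that contains them. His sets can be inserted directly into the construction of \cite{HTT}, and they give $\ex=N^{3/2-o(1)}$ for every \emph{fixed} $r$. We therefore regard that case as known.

In that approach the number field has to contain the square roots arising from all of the relevant equations, and both the field and the coefficients are treated as constants. This leaves open what happens when $r$ grows with $N$. For general $r=N^{o(1)}$, the best earlier exponent that we are aware of is $10/7$, obtained by following the constants in \cite{HTT}.

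\subsection{Our results}

Our main theorem holds for all $r$ and $N$ at once. Logarithms without a subscript are natural.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all integers $N\geq r\geq2$,
\[
\ex\geq N^{3/2}\exp\left(-C\sqrt{\log r\,\log N}\right).
\]
\end{theorem}

Together with \eqref{eq:moore}, this gives the exact range of uniformities in which the conclusion of \cite[Theorem 1.1]{HTT} is true.

\begin{corollary}\label{cor:range}
Let $r=r(N)\geq2$. As $N\to\infty$, we have $\ex=N^{3/2-o(1)}$ if and only if $r=N^{o(1)}$.
\end{corollary}

Theorem \ref{thm:main} also applies when $r=N^{\alpha}$. It then gives the exponent $3/2-C\sqrt\alpha$, which exceeds $10/7$ for all small $\alpha>0$. The same construction extends the distance 5 case of Yekhanin's theorem to growing alphabets, again in the largest possible range.

\begin{theorem}\label{thm:codes}
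There is an absolute constant $C$ such that for all integers $n\geq q\geq2$,
\[
A_q(n,5)\geq \frac{q^n}{n^2}\exp\left(-C\sqrt{\log q\,\log n}\right).
\]
For $q=q(n)\geq 2$, the redundancy $n-\log_qA_q(n,5)$ is $(2+o(1))\log_qn$ if and only if $q=n^{o(1)}$.
\end{theorem}

We use the hypergraphs of \cite{HTT,LV} and Ruzsa's parabola. As in \cite{Yekhanin}, we take a sphere whose coordinates are algebraic integers and use the norm to turn congruences into equalities. The proof departs from these papers in two ways.
\begin{itemize}
\item No square root is ever taken. The multipliers defining the hypergraph are algebraic integers, chosen so that any four of them appear in every possible order under the real embeddings. Every short cycle through distinct parts then becomes a convexity relation in some embedding. Only $O(\log r)$ embeddings are needed, as for the scrambling families of orders of Spencer \cite{Spencer}.
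\item The field has bounded root discriminant, which lets us find such multipliers with mean square size bounded independently of $r$. We first choose the characteristic of the finite field, and then choose a class field tower to suit it.
\end{itemize}
Class field towers were brought into coding theory by Lenstra \cite{Lenstra}, and they underlie the recent counterexamples to the unit distance and sum-product conjectures; see \cite{Remarks,BSSZ}.

Section \ref{sec:setup} defines the hypergraphs and isolates the arithmetic statement that we need. Section \ref{sec:girth} proves that statement and deduces Theorem \ref{thm:main} and Corollary \ref{cor:range}. Theorem \ref{thm:codes} is proved in Section \ref{sec:codes}, and Section \ref{sec:conclusion} records what remains open.

\section{Ruzsa-Szemer\'edi Hypergraphs on a Parabola}\label{sec:setup}

The following is a special case of the construction in \cite[Section 2]{HTT}, which goes back to Ruzsa and Szemer\'edi \cite{RS}. We write $[r]=\{1,\dots,r\}$.

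\begin{definition}
Let $F$ be a finite field, let $\vec\lambda=(\lambda_1,\dots,\lambda_r)\in F^r$ have distinct entries, and let $B\subseteq F$. The hypergraph $\mathcal H(B,\vec\lambda)$ has vertex set $F^2\times[r]$ and edges
\[
e(w,b)=\left\{\left(w+\lambda_i(b,b^2),\,i\right):i\in[r]\right\},\qquad w\in F^2,\ b\in B.
\]
We call $F^2\times\{i\}$ the \emph{$i$-th part}.
\end{definition}

Since the $\lambda_i$ are distinct, any two vertices of $e(w,b)$ determine $b$ and then $w$. Hence $\mathcal H(B,\vec\lambda)$ has $r|F|^2$ vertices, $|F|^2|B|$ edges, and no Berge 2-cycle.

\subsection{The equations of a Berge cycle}

\begin{proposition}\label{prop:cycle}
If $\mathcal H(B,\vec\lambda)$ contains a Berge $k$-cycle, then there are $i_1,\dots,i_k\in[r]$ and $b_1,\dots,b_k\in B$ such that, reading subscripts modulo $k$, we have $i_s\neq i_{s+1}$ and $b_s\neq b_{s+1}$ for all $s$, and
\begin{equation}\label{eq:cycle}
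\sum_{s=1}^k(\lambda_{i_{s+1}}-\lambda_{i_s})(b_s,b_s^2)=(0,0).
\end{equation}
\end{proposition}

\begin{proof}
Let the cycle have vertices $v_s=(u_s,i_s)$ and edges $E_s=e(w_s,b_s)$. An edge has one vertex in each part, so $i_s\neq i_{s+1}$. We have $u_{s+1}-u_s=(\lambda_{i_{s+1}}-\lambda_{i_s})(b_s,b_s^2)$, and summing over $s$ gives \eqref{eq:cycle}. An edge $e(w,b)$ is determined by $b$ and any one of its vertices. The distinct edges $E_s$ and $E_{s+1}$ both contain $v_{s+1}$, so $b_s\neq b_{s+1}$.
\end{proof}

\subsection{Conditions for avoiding short cycles}

A cycle of length 3 or 4 either has all of its vertices in different parts, or is a 4-cycle with two opposite vertices in the same part. Condition (G1) below deals with the first kind, and (G2) and (G3) deal with the second.

\begin{definition}\label{def:good}
Let $\vec\lambda\in F^r$ have distinct entries and let $B\subseteq F$. The pair $(B,\vec\lambda)$ is \emph{good} if the following hold for all $b_1,b_2,b_3,b_4\in B$.
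\begin{enumerate}
\item[\textup{(G1)}] If $k\in\{3,4\}$, the indices $i_1,\dots,i_k$ are distinct, $i_{k+1}=i_1$, and
\[
\sum_{s=1}^k(\lambda_{i_{s+1}}-\lambda_{i_s})b_s=0,
\]
then $b_1=\dots=b_k$.
\item[\textup{(G2)}] Let $\alpha,\beta\in\{\lambda_i-\lambda_j:i\neq j\}$. If $b_1\neq b_2$ and
\begin{equation}\label{eq:symmetric}
\alpha(b_1-b_2)=\beta(b_4-b_3),\qquad \alpha(b_1^2-b_2^2)=\beta(b_4^2-b_3^2),
\end{equation}
then either $\alpha=\beta$ and $b_1=b_4$, or $\alpha=-\beta$ and $b_1=b_3$.
\item[\textup{(G3)}] If $j\neq i$ and $j'\neq i$, then $\lambda_j+\lambda_{j'}\neq2\lambda_i$.
\end{enumerate}
\end{definition}

Both of our theorems will follow from the next one.

\begin{theorem}\label{thm:good}
There is an absolute constant $C_0>0$ such that for every integer $r\geq2$ and every real $X\geq r$, there are a finite field $F$ and a good pair $(B,\vec\lambda)$ with $\vec\lambda\in F^r$ and
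\[
X\leq|B|\leq|F|\leq X\exp\left(C_0\sqrt{\log r\,\log X}\right).
\]
\end{theorem}

\section{Girth 5 with growing uniformity}\label{sec:girth}

Suppose for a moment that the multipliers are real numbers. When $\lambda_{i_1}<\dots<\lambda_{i_k}$, the equation in (G1) says that $b_k$ is a weighted average of the other variables, and Behrend's sphere excludes its nonconstant solutions. Four integers have this form in only one of their three cyclic arrangements. The other two arrangements are the source of the irrational square roots in \cite{HTT}. In a totally real field each embedding supplies its own ordering. One favorable embedding is enough, because two elements with the same image under one embedding are equal.

\subsection{Tools from Number Theory}

We quote two theorems. The first is the Golod--Shafarevich criterion \cite{GS} with a splitting condition, specialized to a real quadratic field and a single prime; see \cite[Section 5]{TVl}.

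\begin{theorem}\label{thm:GS}
Let $K_0$ be a real quadratic field and let $\pp_0$ be a nonzero prime ideal of its ring of integers. Suppose that the quotient of the class group of $K_0$ by the class of $\pp_0$ has $2$-rank at least $6$. Then the maximal pro-$2$ extension of $K_0$ that is unramified at all finite and infinite places, and in which $\pp_0$ splits completely, is infinite.
\end{theorem}

Here 6 is the value of the general threshold $2+2\sqrt{r_1+r_2+|S|+1}$ for $r_1=2$ real places, $r_2=0$ complex places, and a set $S$ of one split prime.

\begin{theorem}[Banaszczyk \cite{Ban}]\label{thm:Ban}
Let $\Lambda$ be a lattice of full rank in $\mathbb R^m$. If every nonzero vector of the dual lattice has Euclidean length at least $\delta>0$, then every point of $\mathbb R^m$ is within Euclidean distance $m/(2\delta)$ of $\Lambda$.
\end{theorem}

The threshold in Theorem \ref{thm:GS} does not depend on the norm of $\pp_0$. This allows us to prescribe a residue field of any approximate size without affecting the discriminant.

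\begin{lemma}\label{lem:field}
There is an absolute constant $\Delta>1$ with the following property. For every prime $p$ and every power of two $m\geq2$, there is a totally real field $K$ of degree $m$ and discriminant $\Delta^m$ whose ring of integers has a prime ideal of norm $p$ or $p^2$.
\end{lemma}

\begin{proof}
Fix a real quadratic field $K_0$ in which exactly ten rational primes ramify, and write its discriminant as $\Delta^2$. By genus theory its narrow class group has 2-rank 9, so its class group has 2-rank at least 8. Let $\pp_0$ be a prime of $K_0$ above $p$. Its norm is $p$ or $p^2$. Taking the quotient by one class lowers the 2-rank by at most one, so Theorem \ref{thm:GS} applies.

An infinite pro-2 group has finite 2-group quotients of unbounded order, and hence has an open subgroup of index $m/2$. Its fixed field $K$ has degree $m$ over $\mathbb Q$. As $K/K_0$ is unramified at all places, $K$ is totally real and has discriminant $(\Delta^2)^{m/2}$. As $\pp_0$ splits completely, each prime of $K$ above it has the same norm as $\pp_0$.
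\end{proof}

From now on $K$ is a totally real field of degree $m$ and discriminant $\Delta^m$, with ring of integers $\OO$. The letter $\sigma$ ranges over the $m$ embeddings $K\to\mathbb R$. The map $\xi\mapsto(\sigma\xi)_\sigma$ identifies $\OO$ with a lattice of covolume $\Delta^{m/2}$ in $\mathbb R^m$. For $z\in\mathbb R^m$ and $L>0$ put
\[
\|z\|=\Big(\frac1m\sum_\sigma z_\sigma^2\Big)^{1/2},\qquad
\OO(L)=\{\xi\in\OO:|\sigma\xi|\leq L\text{ for all }\sigma\}.
\]

\begin{lemma}\label{lem:lattice}
\begin{enumerate}[(a)]
\item If $\xi$ lies in an ideal of $\OO$ of norm $Q$ and $\|\xi\|<Q^{1/m}$, then $\xi=0$.
\item For all $L>0$ we have $(L/\sqrt\Delta)^m\leq|\OO(L)|\leq(2L+1)^m$.
\item For every $z\in\mathbb R^m$ there is a $\xi\in\OO$ with $\|\xi-z\|\leq\Delta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the inequality of arithmetic and geometric means, every $\xi\in K$ satisfies
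\begin{equation}\label{eq:amgm}
|N_{K/\mathbb Q}(\xi)|\leq\|\xi\|^m.
\end{equation}
The norm of a nonzero element of an ideal of norm $Q$ is a nonzero multiple of $Q$. This proves (a).

By averaging, some translate of $[0,L]^m$ contains at least $L^m/\Delta^{m/2}$ points of $\OO$. Subtracting one of these points from all of them gives the lower bound in (b). Every nonzero $\xi\in\OO$ has $|\sigma\xi|\geq1$ for some $\sigma$. Thus the open unit cubes centered at the points of $\OO(L)$ are disjoint, and comparing volumes gives the upper bound.

The inner product on $\mathbb R^m$ restricts to the trace form on $K$, so the dual lattice of $\OO$ is the inverse different. This is a fractional ideal of norm $\Delta^{-m}$. By \eqref{eq:amgm}, each of its nonzero elements $\eta$ has $\|\eta\|\geq1/\Delta$, that is, Euclidean length at least $\sqrt m/\Delta$. By Theorem \ref{thm:Ban}, every point of $\mathbb R^m$ is within Euclidean distance $\sqrt m\,\Delta/2$ of $\OO$. This is (c).
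\end{proof}

\subsection{Choosing the multipliers}

\begin{lemma}\label{lem:scramble}
Let $r\geq2$ and suppose that $m\geq2^{14}\log r$. Then there are $\theta_1,\dots,\theta_r\in\OO$ such that
\begin{enumerate}[(a)]
\item $\|\theta_i-\theta_j\|\leq151\Delta$ for all $i$ and $j$, and
\item for every sequence $i_1,\dots,i_k$ of $k\leq4$ distinct indices, there is an embedding $\sigma$ with $\sigma\theta_{i_1}<\dots<\sigma\theta_{i_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r'=\max(r,4)$. Since $r'\leq r^2$, we have $m\geq2^{13}\log r'$. It suffices to find $r'$ elements satisfying (a) and the case $k=4$ of (b), because shorter sequences can be extended.

Choose $z_1,\dots,z_{r'}\in\{0,1,2,3\}^m$ independently and uniformly at random, with coordinates indexed by the embeddings. Given distinct $i_1,i_2,i_3,i_4$, call $\sigma$ \emph{favorable} for this sequence if the $\sigma$-coordinates of $z_{i_1},z_{i_2},z_{i_3},z_{i_4}$ are $0,1,2,3$ in that order. The number of favorable embeddings is binomial with mean $m/256$. By Chernoff's inequality, it is less than $m/512$ with probability at most $e^{-m/2048}\leq(r')^{-4}$. There are fewer than $(r')^4$ sequences, so we may fix the $z_i$ so that each sequence has at least $m/512$ favorable embeddings.

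By Lemma \ref{lem:lattice}(c) there are $\theta_i\in\OO$ with $\|\theta_i-50\Delta z_i\|\leq\Delta/2$. Since $\|z_i-z_j\|\leq3$, the triangle inequality gives (a).

For each $i$, the squares of the coordinates of $\theta_i-50\Delta z_i$ sum to at most $m\Delta^2/4$. Hence at most $m/2500$ of these coordinates have absolute value $25\Delta$ or more. As $4m/2500<m/512$, each sequence $i_1,i_2,i_3,i_4$ has a favorable $\sigma$ for which
\[
|\sigma\theta_{i_s}-50\Delta(s-1)|<25\Delta\qquad(1\leq s\leq4).
\]
These inequalities give (b).
\end{proof}

\subsection{Good pairs from a sphere}

Put $\kappa=2100\Delta^{3/2}$, an absolute constant.

\begin{proposition}\label{prop:sphere}
Let $r\geq2$ and $m\geq2^{14}\log r$, and let $\pp$ be a prime ideal of $\OO$ of norm $Q\geq\kappa^m$. For every integer $D\geq1$, the field $F$ of order $Q^D$ has a good pair $(B,\vec\lambda)$ with $\vec\lambda\in F^r$ and
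\[
|B|\geq Q^{D-2}\kappa^{-mD}.
\]
\end{proposition}

\begin{proof}
Let $L=Q^{1/m}/(700\Delta)$, so that $L\geq1$. For $x\in\OO^D$, let $P(x)\in\OO$ be the sum of the squares of the $D$ coordinates of $x$. For every $\sigma$ we have $\sigma P(x)=|\sigma x|^2$, where $\sigma$ acts coordinatewise and $|\cdot|$ is the Euclidean length on $\mathbb R^D$. In particular, $P(x)=0$ only when $x=0$.

On $\OO(L)^D$ the form $P$ takes values in $\OO(DL^2)$. By Lemma \ref{lem:lattice}(b), the number of these values is at most $(3DL^2)^m\leq3^{mD}Q^2$. So there is an $R\in\OO$ for which the sphere
\[
S=\{x\in\OO(L)^D:P(x)=R\}
\]
satisfies
\[
|S|\geq\frac{(L/\sqrt\Delta)^{mD}}{3^{mD}Q^2}=Q^{D-2}\kappa^{-mD}.
\]

Regard $F$ as an extension of degree $D$ of $\OO/\pp$, fix a basis $\omega_1,\dots,\omega_D$, and write $\bar\xi$ for the residue of $\xi\in\OO$ modulo $\pp$. Define $\phi:\OO^D\to F$ by $\phi(\xi_1,\dots,\xi_D)=\sum_\nu\bar\xi_\nu\omega_\nu$. With $\theta_1,\dots,\theta_r$ as in Lemma \ref{lem:scramble}, set
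\[
B=\phi(S),\qquad\lambda_i=\bar\theta_i.
\]

\medskip\noindent\emph{Lifting equations:} We claim that if $k\leq4$, $x_1,\dots,x_k\in S$, and $\gamma_1,\dots,\gamma_k\in\OO$ satisfy $\|\gamma_s\|\leq151\Delta$, then
\begin{equation}\label{eq:lift}
\sum_{s=1}^k\bar\gamma_s\phi(x_s)=0\quad\Longrightarrow\quad\sum_{s=1}^k\gamma_sx_s=0.
\end{equation}
Indeed, the first equation says that each of the $D$ coordinates $\xi$ of $\sum_s\gamma_sx_s$ lies in $\pp$. Since $\|\gamma\eta\|\leq L\|\gamma\|$ for $\eta\in\OO(L)$, we also have $\|\xi\|\leq604\Delta L<Q^{1/m}$. Thus $\xi=0$ by Lemma \ref{lem:lattice}(a).

The coefficients $\pm1$ and $\theta_i-\theta_j$ are all allowed in \eqref{eq:lift}. In particular $\phi$ is injective on $S$, so $|B|=|S|$. Given $b_s\in B$, we write $x_s$ for its preimage in $S$.

\medskip\noindent\emph{Condition (G3):} Let $j,j'\neq i$. By Lemma \ref{lem:scramble}(b), some embedding makes $\theta_i$ smaller than both $\theta_j$ and $\theta_{j'}$. Hence $\xi=\theta_j+\theta_{j'}-2\theta_i$ is not zero. As $\|\xi\|\leq302\Delta<Q^{1/m}$, Lemma \ref{lem:lattice}(a) shows that $\xi\notin\pp$. This is (G3). Its case $j=j'$ shows that the entries of $\vec\lambda$ are distinct.

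\medskip\noindent\emph{Condition (G1):} By \eqref{eq:lift}, the equation in (G1) gives
\[
\sum_{s=1}^k(\theta_{i_{s+1}}-\theta_{i_s})x_s=0.
\]
Choose $\sigma$ with $\sigma\theta_{i_1}<\dots<\sigma\theta_{i_k}$. Put $y_s=\sigma x_s\in\mathbb R^D$ and $c_s=\sigma(\theta_{i_{s+1}}-\theta_{i_s})$. Then $c_1,\dots,c_{k-1}$ are positive and their sum is $-c_k$, so $\sum_{s<k}c_s(y_s-y_k)=0$. All the $y_s$ have squared length $\sigma R$. Therefore
\[
\sum_{s<k}c_s|y_s-y_k|^2=\sum_{s<k}c_s\left(|y_s|^2-|y_k|^2\right)-2\Big\langle\sum_{s<k}c_s(y_s-y_k),\,y_k\Big\rangle=0.
\]
It follows that $y_1=\dots=y_k$. Since $\sigma$ is injective, the $x_s$ are all equal, and so are the $b_s$.

\medskip\noindent\emph{Condition (G2):} Write $\alpha=\bar\gamma$ and $\beta=\bar\delta$, where $\gamma$ and $\delta$ are differences of the $\theta_i$. The two sides of the first equation in \eqref{eq:symmetric} are nonzero, and dividing the second equation by the first gives $b_1+b_2=b_3+b_4$. By \eqref{eq:lift},
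\begin{equation}\label{eq:two}
\gamma(x_1-x_2)=\delta(x_4-x_3),\qquad x_1+x_2=x_3+x_4.
\end{equation}
The parallelogram identity and the second equation in \eqref{eq:two} show that
\[
P(x_1-x_2)=4R-P(x_1+x_2)=4R-P(x_3+x_4)=P(x_4-x_3).
\]
This common value is nonzero because $x_1\neq x_2$. Applying $P$ to the first equation in \eqref{eq:two} now gives $\gamma^2=\delta^2$. If $\gamma=\delta$, then $\alpha=\beta$ and $x_1-x_2=x_4-x_3$. Adding the second equation in \eqref{eq:two} yields $x_1=x_4$. If $\gamma=-\delta$, then $\alpha=-\beta$, and in the same way $x_1=x_3$. This proves (G2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:good}]
All implied constants in this proof are absolute. Let $m$ be the power of two with $2^{14}\log r\leq m<2^{15}\log r$, and put
\[
\rho=\sqrt{\log X/\log r}\geq1,\qquad Y=(\kappa e^{\rho})^m.
\]
By Bertrand's postulate there is a prime $p$ with $Y\leq p\leq2Y$. Lemma \ref{lem:field} provides a field $K$ of degree $m$ and a prime ideal whose norm $Q$ satisfies $Y\leq Q\leq4Y^2$. Thus $Q\kappa^{-m}\geq e^{\rho m}$ and $\log Q=O(\rho m)$.

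Let $D$ be the least positive integer such that $(Q\kappa^{-m})^D\geq XQ^2$. Proposition \ref{prop:sphere} gives a good pair with $|B|\geq X$ in a field $F$ of order $Q^D$. Since $\log X=\rho^2\log r\leq\rho^2m$,
\[
D\leq1+\frac{\log X+2\log Q}{\rho m}=O(\rho).
\]
By the choice of $D$ we have $(Q\kappa^{-m})^{D-1}<XQ^2$, and so
\[
|F|=Q^D\leq XQ^3\kappa^{mD}=X\exp(O(\rho m)).
\]
Finally, $\rho m\leq2^{15}\sqrt{\log r\log X}$.
\end{proof}

\subsection{Proof of girth}\label{sec:proof of girth}

Let $(B,\vec\lambda)$ be a good pair. We show that $\mathcal H(B,\vec\lambda)$ has girth at least 5. We saw in Section \ref{sec:setup} that it has no 2-cycles. Given a longer cycle, take $i_s$ and $b_s$ as in Proposition \ref{prop:cycle}.

\medskip\noindent\emph{No $3$-cycles:} The indices $i_1,i_2,i_3$ are distinct. The first coordinate of \eqref{eq:cycle} and (G1) give $b_1=b_2$, contrary to Proposition \ref{prop:cycle}.

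\medskip\noindent\emph{No $4$-cycles:} If the four indices are distinct, then (G1) gives the same contradiction. Otherwise we may rotate the cycle so that $i_1=i_3$. Then \eqref{eq:cycle} is the system \eqref{eq:symmetric} with $\alpha=\lambda_{i_2}-\lambda_{i_1}$ and $\beta=\lambda_{i_4}-\lambda_{i_1}$. Since $b_1\neq b_2$, condition (G2) gives $b_1=b_4$ or $\alpha+\beta=0$. The first alternative contradicts Proposition \ref{prop:cycle}, and the second contradicts (G3).

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:range}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $T=\sqrt{\log r\log N}$ and $X=\sqrt{N/r}\,e^{-C_0T}$. We claim that $\ex\geq(X/r)^3$. If $X<r$, then a single edge is enough. If $X\geq r$, take $F$ and $(B,\vec\lambda)$ from Theorem \ref{thm:good}. Since $X\leq N$, we have $|F|\leq Xe^{C_0T}=\sqrt{N/r}$. The hypergraph $\mathcal H(B,\vec\lambda)$ therefore has $r|F|^2\leq N$ vertices and $|F|^2|B|\geq X^3$ edges. Its girth is at least 5 by Section \ref{sec:proof of girth}, and adding isolated vertices proves the claim. As $\log r\leq T$,
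\[
\ex\geq N^{3/2}r^{-9/2}e^{-3C_0T}\geq N^{3/2}e^{-(3C_0+9/2)T},
\]
so we may take $C=3C_0+9/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
We first verify that \eqref{eq:moore} holds for all $r$ and $N$. Take a hypergraph of girth at least 5 with $M$ edges and average degree $d=rM/N$. Its vertex-edge incidence graph has no cycle of length at most 8. Hence each ordered pair of vertices of the hypergraph is joined by at most one path of length 4 in the incidence graph. Counting these paths by their middle vertex and using convexity, we get
\[
Nd(d-1)(r-1)^2\leq\sum_v\deg(v)(\deg(v)-1)(r-1)^2\leq N^2.
\]
So $d\leq1+\sqrt N/(r-1)$, which is \eqref{eq:moore}.

In particular $\ex\leq2N^{3/2}/r$, so $\ex=N^{3/2-o(1)}$ forces $r=N^{o(1)}$. Conversely, if $\log r=o(\log N)$, then $\sqrt{\log r\log N}=o(\log N)$ and Theorem \ref{thm:main} supplies the lower bound.
\end{proof}

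\section{Codes of distance 5 from good pairs}\label{sec:codes}

We use checksums of the kind in \cite{Yekhanin}, but with the symbol $i$ weighted by $\lambda_i$. Four further checks make the changes of symbols between two nearby codewords form cycles, so that Definition \ref{def:good} applies. The resulting codes need not be linear.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:codes}]
Apply Theorem \ref{thm:good} with $r=q$ and $X=n$, and choose distinct $b_1,\dots,b_n\in B$. Let $\ell$ be a prime with $q+2<\ell\leq4q$, so that $\ell\geq5$. Assign to each word $u\in[q]^n$ the six checksums
\[
\sum_{t=1}^nu_t^j\bmod\ell\quad(1\leq j\leq4),\qquad\sum_{t=1}^n\lambda_{u_t}b_t,\qquad\sum_{t=1}^n\lambda_{u_t}b_t^2.
\]
There is a set of at least $q^n/(\ell^4|F|^2)$ words with the same checksums. Since $\log\ell\leq3\log q\leq3\sqrt{\log q\log n}$, this set has the required size.

Suppose that two of its words $u$ and $v$ differ exactly on a set $W$ with $1\leq|W|\leq4$. The multisets $\{u_t:t\in W\}$ and $\{v_t:t\in W\}$ have the same first four power sums modulo $\ell$. By Newton's identities they coincide modulo $\ell$, and since $\ell>q$ they are equal.

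Draw an arc from $v_t$ to $u_t$ for each $t\in W$. This gives a loopless directed multigraph on $[q]$ in which every vertex has equal indegree and outdegree, so its arcs decompose into directed cycles. There is either one cycle, of length 2, 3, or 4, or there are two cycles of length 2. The last two checksums give
\[
\sum_{t\in W}(\lambda_{u_t}-\lambda_{v_t})(b_t,b_t^2)=(0,0).
\]
In each case this forces two of the $b_t$ with $t\in W$ to be equal. For one cycle of length 2 this holds because the $\lambda_i$ are distinct. For one cycle of length 3 or 4 it follows from (G1), and for two cycles of length 2 it follows from (G2). This contradiction shows that the minimum distance is at least 5.

The sphere-packing bound gives $A_q(n,5)\leq q^n/\big(\binom n2(q-1)^2\big)$ for all $q\geq2$. So
\[
n-\log_qA_q(n,5)\geq\frac{2\log n+2\log(q-1)-O(1)}{\log q},
\]
and redundancy $(2+o(1))\log_qn$ requires $q=n^{o(1)}$. When $q=n^{o(1)}$, the codes just constructed attain it.
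\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the uniformities for which hypergraphs of girth 5 can have $N^{3/2-o(1)}$ edges. The proof does not use or answer \cite[Question 6.1]{HTT} on three-term equations with arbitrary coefficients modulo $p$. It also does not remove the $o(1)$: we do not know whether $\ex=\Theta_r(N^{3/2})$ for any fixed $r\geq4$.

For $r=N^\alpha$ with $\alpha$ small, Theorem \ref{thm:main} and \eqref{eq:moore} place the exponent between $3/2-C\sqrt\alpha$ and $3/2-2\alpha$. Our constant $C$ is very large, and we have not tried to reduce it. The square root comes from balancing the two losses in Proposition \ref{prop:sphere}, namely $Q^2$ for passing to a sphere and $\kappa^{mD}$ for lifting equations. A better constant would therefore not settle the following.

\begin{question}
Is there an absolute constant $c$ such that $\ex\geq N^{3/2-o(1)}r^{-c}$, where the $o(1)$ tends to zero as $N\to\infty$ uniformly for $2\leq r\leq N$?
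\end{question}

\end{document}
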